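\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Line Strengths in the Magnetic Relaxation of Mn$_{12}$:\\
Exact Bounds and a Selection Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the height and area of the lines in the field-dependent
relaxation rate of a molecular magnet, without expanding in the
tunneling amplitude and for arbitrary quantum dynamics of the nuclear
spins. In a weakly damped tetragonal molecule, weak random internal
fields leave the lines with $m'-m\equiv0,\pm1\pmod 4$ at a finite
fraction of their maximum height, while the remaining lines vanish.
Level skipping at even steps and strong odd steps thus occur together,
with no misalignment.
\end{abstract}
\maketitle

The molecular magnet Mn$_{12}$ carries a spin $S=10$ whose two preferred
orientations are separated by a high anisotropy barrier. Its
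magnetization relaxes fastest when a longitudinal field aligns a level
$m$ of the metastable well with a level $m'$ of the stable well. This
produces steps in the hysteresis loop, labeled by $N=|m+m'|$
\cite{steps}. Near 2~K the levels involved are thermally excited. By
measuring the relaxation rate at fixed fields, Zhong, Sarachik, Yoo and
Hendrickson \cite{zhong} resolved the steps into lines belonging to
individual pairs $(m,m')$. The even steps appeared to contain only every
second pair, whereas the $N=3$ step appeared to contain adjacent pairs.
Such a pattern points to fourfold transverse anisotropy. Yet the odd
steps, which this anisotropy forbids, had comparable amplitudes (at
different temperatures), as if a transverse field were dominant. Those
authors could not reconcile the two findings, and the misalignment
required by existing theory was too large for their crystals.

The question concerns line strengths, for which two approximations are
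customary. One is the golden rule. It fails when the tunnel splitting
exceeds the phonon width of the levels, which is only
$10^{-5}$--$10^{-4}$~K \cite{pohjola}. The other treats the transverse
field as a static number. The hyperfine field, however, is an operator.
Nuclei flip when they induce tunneling, and they precess at frequencies
of order $10^{-2}$~K \cite{GCS}, many times during the life of an
excited level.

In this paper we avoid both approximations. We obtain an exact
variational formula for the rate within the spin-phonon master equation,
extended to include the nuclei. It yields sharp bounds on the height and
area of a line, and from them a selection rule under which the two
findings of Ref.~\cite{zhong} are compatible.

We set $\hbar=k_B=1$, measure fields in energy units, and write
\begin{align}
{\cal H}&={\cal H}_0-{\bf S}\cdot{\bf h}+{\cal H}_{\rm nuc},\nonumber\\
{\cal H}_0&=-DS_z^2-AS_z^4+C(S_+^4+S_-^4)-h_0S_z ,
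\end{align}
with $C\ne0$. The internal field ${\bf h}$ is the sum of a classical
random vector, such as the dipolar field, and a hyperfine operator on a
finite set of nuclei. Their Hamiltonian ${\cal H}_{\rm nuc}$ is
arbitrary. Brackets $\langle\cdot\rangle$ denote the normalized nuclear
trace followed by the classical average, and
$\|Y\|^2=\langle Y^\dagger Y\rangle$.

Let two excited levels $a,b$ of ${\cal H}_0$, descended from $m,m'$,
cross at $h_0$, and put $n=m'-m$. Eliminating the nonresonant couplings
leaves a block-diagonal effective Hamiltonian $V$. On a level $c\ne a,b$
it is a nuclear operator $X_c$. On the resonant pair it is
\begin{equation}
V=\begin{pmatrix}X_a&\Delta^\dagger/2\\ \Delta/2&X_b-\xi\end{pmatrix},
\end{equation}
where $\xi$ is the detuning set by the applied field. The nuclear
operators $X_a$, $X_b$ and $\Delta$ need not commute. For
$n\equiv0\pmod4$ the crossing is avoided; $a,b$ then denote the
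localized states at its center, and their splitting $\Delta_0$ is
included in $\Delta$. Our model is
\begin{equation}
\dot\rho=-i[V,\rho]+\sum_{c\ne d}W_{cd}
\Big(|d\rangle\rho_{cc}\langle d|
-\tfrac12\{|c\rangle\langle c|,\rho\}\Big).
\label{master}
\end{equation}
Without nuclei this is the master equation of Leuenberger and Loss
\cite{LL}. The phonon rates $W_{cd}$ from $c$ to $d$ obey
$p_cW_{cd}=p_dW_{dc}$, where the $p_c$ are Boltzmann probabilities at
the crossing and $p_a=p_b=p$. There are no zero-frequency phonons, so
$W_{ab}=0$. Every level is connected by phonon transitions to at least
one of the well bottoms $L,R$.

The rate is defined by flux over population. We hold $L$ at population
$p_L$ with unpolarized nuclei, keep $R$ empty, and denote the mean
stationary flux by $J$. Then $\Gamma=J/(P_LP_R)$, where $P_{L,R}$ are
the equilibrium weights of the wells. This ensemble rate describes the
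long-time decay when the internal fields are reshuffled faster than the
magnetization relaxes.

The phonons enter through a few constants of the problem with $V=0$. Let
$J_0$ be its flux, and $u_c$ the probability of reaching $L$ before $R$
from $c$. Let $G_{cd}$ be the mean time spent in $d$, starting from $c$,
before either is reached. With $W_c=\sum_dW_{cd}$, define
\begin{align}
\gamma&=\tfrac12(W_a+W_b),\qquad \delta=u_a-u_b,\nonumber\\
\kappa_\pm&=\tfrac12\gamma\,(G_{aa}+G_{bb}\pm2G_{ab}),\nonumber\\
J_*&=\frac{p\gamma\delta^2}{2\kappa_-},\qquad
\Phi(\xi)=\frac{J-J_0}{J_*}.
\end{align}
We take $\delta>0$. When passage over the barrier is negligible,
$\delta=1$ and $\kappa_+=\kappa_-$. Finally, put
\begin{gather}
M_2=\langle\Delta^\dagger\Delta\rangle,\qquad
M_4=\langle(\Delta^\dagger\Delta)^2\rangle,\nonumber\\
\Omega Y=\xi Y-X_bY+YX_a .
\end{gather}

The results are as follows.

(1) For every $V$ one has $\kappa_-\ge1$ and
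\begin{equation}
\frac{\kappa_-M_2^2}{\gamma^2M_2+\|\Omega\Delta\|^2+\kappa_+M_4}
\le\Phi\le1 .
\label{height}
\end{equation}
Thus $J_*$ is a ceiling that no tunneling mechanism or nuclear dynamics
can exceed. For a classical field,
\begin{equation}
\Phi=\left\langle\frac{\kappa_-|\Delta|^2}
{\gamma^2+(\xi+X_a-X_b)^2+\kappa_-|\Delta|^2}\right\rangle ,
\label{static}
\end{equation}
which recovers the known saturated Lorentzian \cite{GC,LL}.

(2) For every $V$, the area obtained by varying $\xi$ alone satisfies
\begin{equation}
\frac{\delta^2}{\sqrt{1+\kappa_+M_4/(\gamma^2M_2)}}
\le\frac{\int(J-J_0)\,d\xi}{\tfrac{\pi}{2}\,pM_2}\le\delta .
\label{area}
\end{equation}
Here $\frac\pi2pM_2$ is the golden-rule area. When passage over the
barrier is negligible, both bounds are sharp. The lower one is attained
by a classical field with constant $|\Delta|$, and the two merge for
weak tunneling. Neither involves the nuclear frequencies or the number
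of nuclei.

(3) Let ${\bf h}$ and ${\cal H}_{\rm nuc}$ be $\sigma$ times fixed
bounded quantities, with $\langle h_x^2+h_y^2\rangle>0$. Suppose that
the classical part of $h_z/\sigma$ has a bounded probability density,
uniformly in the other classical variables. Let $\sigma\to0$ with
$\xi/\sigma$ bounded, scaling all phonon rates by a common factor so
that $\gamma\le\sigma$. Then
\begin{equation}
\begin{array}{ll}
\liminf\Phi>0, & n\equiv0,\pm1\pmod4,\\[2pt]
\Phi=O(\sigma), & n\equiv2\pmod4 .
\end{array}
\label{rule}
\end{equation}
No expansion in $C$ is involved. We assume that the slopes
$\mu_c=\langle c|S_z|c\rangle$ differ, $\mu=\mu_b-\mu_a\ne0$. For
$n\equiv\pm1$ we also assume that $s=\langle b|S_\pm|a\rangle\ne0$; this
element is evaluated below. Within a step $n$ changes by 2 from one pair
to the next. Equation~(\ref{rule}) therefore removes every second line
of an even step and no line of an odd step.

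(4) The height of an odd line becomes independent of the strength of the
field that causes it. For any isotropic classical distribution, as
$\sigma\to0$ and $\gamma/\sigma\to0$, $\Phi(0)$ tends to
\begin{equation}
F(\eta)=\int_0^1\frac{\eta^2(1-x^2)\,dx}{x^2+\eta^2(1-x^2)},\qquad
\eta=\sqrt{\kappa_-}\left|\frac s\mu\right| .
\label{F}
\end{equation}
This is at least $F(|s/\mu|)$, a number fixed by ${\cal H}_0$ alone. For
quantum nuclei, take ${\bf h}=\sum_i\alpha_i{\bf I}_i$ with arbitrary
couplings and spins, ${\cal H}_{\rm nuc}=0$ and
$\sigma^2=\langle h_z^2\rangle$. If $\mu_a\le0\le\mu_b$ and $V$ is taken
to first order in ${\bf h}$, then
\begin{equation}
\Phi(0)\ge\frac{2\kappa_-|s|^2}{\mu^2+4\kappa_+|s|^2+\gamma^2/\sigma^2}.
\label{nuclei}
\end{equation}

To derive these results, write $\rho_{cd}=p_cf_{cd}$, absorbing the
nuclear normalization into the trace. On Hermitian block-diagonal
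operators use the real inner product
$(f,g)=\sum_{cd}p_c\langle f_{cd}g_{dc}\rangle$.
Equation~(\ref{master}) becomes $\dot f=-({\cal W}+{\cal V})f$, with
\begin{gather}
({\cal W}f)_{cc}=\sum_dW_{cd}(f_{cc}-f_{dd}),\nonumber\\
({\cal W}f)_{ab}=\gamma f_{ab},\qquad {\cal V}f=i[V,f].
\end{gather}
Detailed balance makes ${\cal W}$ symmetric, and $p_a=p_b$ makes
${\cal V}$ antisymmetric. Call an operator interior if it vanishes on
$L$ and $R$. The map ${\cal V}$ preserves this subspace, and ${\cal W}$
compressed to it is positive definite. All inverses are taken there.
Thus ${\cal W}^{-1}$ acts as the matrix $G$ on the diagonal blocks and
as $1/\gamma$ on the coherences.

The stationary solution is $f=u+v$, where
$v=-({\cal W}+{\cal V})^{-1}w$ and $w={\cal V}u$. The only blocks of $w$
are $w_{ba}=w_{ab}^\dagger=i\delta\Delta/2$. Since
$({\cal W}+{\cal V})f$ and ${\cal W}u$ are supported on $L$ and $R$,
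\begin{align}
J&=(u,({\cal W}+{\cal V})f)=J_0+(u,{\cal V}f)\nonumber\\
&=J_0+(w,({\cal W}+{\cal V})^{-1}w).
\label{flux}
\end{align}
The symmetric part of $({\cal W}+{\cal V})^{-1}$ is the inverse of
$({\cal W}-{\cal V}){\cal W}^{-1}({\cal W}+{\cal V})
={\cal W}+{\cal V}^T{\cal W}^{-1}{\cal V}$. Hence
\begin{equation}
J-J_0=\max_\phi\big[2(w,\phi)-(\phi,{\cal W}\phi)
-({\cal V}\phi,{\cal W}^{-1}{\cal V}\phi)\big],
\label{var}
\end{equation}
with $\phi$ interior. Now let $v$ be any interior operator for which
$u+v$ commutes with $V$. Then $(w,\phi)=(v,{\cal V}\phi)$, and
completing the square in Eq.~(\ref{var}) gives
\begin{equation}
J-J_0\le(v,{\cal W}v).
\label{upper}
\end{equation}
Any diagonal c-number $v$ with $v_b-v_a=\delta$ qualifies. The best is
$v_c\propto G_{cb}-G_{ca}$, which gives $J_*$ and proves $\Phi\le1$. The
choice $v_b=-v_a=\delta/2$, zero elsewhere, gives $p\gamma\delta^2/2$.
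This cannot be smaller than $J_*$, so $\kappa_-\ge1$.

For lower bounds take $\phi_{ba}=\phi_{ab}^\dagger=iY$, with all other
blocks zero. The $ba$, $aa$ and $bb$ blocks of ${\cal V}\phi$ are
$\Omega Y$, $-Q_a$ and $Q_b$, where $Q_a$ and $Q_b$ are the Hermitian
parts of $\Delta^\dagger Y$ and $Y\Delta^\dagger$. Therefore
\begin{equation}
\frac{J-J_0}p\ge2\delta\,{\rm Re}\langle\Delta^\dagger Y\rangle
-2\gamma\|Y\|^2-\frac2\gamma\|\Omega Y\|^2-B,
\label{trial}
\end{equation}
where, since $G_{ab}=G_{ba}\ge0$,
\begin{align}
B&=G_{aa}\|Q_a\|^2+G_{bb}\|Q_b\|^2-2G_{ab}\langle Q_aQ_b\rangle
\nonumber\\
&\le(G_{aa}+G_{ab})\|\Delta^\dagger Y\|^2
+(G_{bb}+G_{ab})\|Y\Delta^\dagger\|^2 .
\label{B}
\end{align}
For $Y=y\Delta$ this gives $B\le2\kappa_+y^2M_4/\gamma$. Maximizing over
real $y$ proves Eq.~(\ref{height}).

For one value of a classical field, choose phases that make $\Delta$
real. Then ${\cal V}$ exchanges real and imaginary matrices, ${\cal W}$
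preserves both kinds, and $w$ is imaginary. The maximizer of
Eq.~(\ref{var}) is thus imaginary, so it has the form $Y=y\Delta$. Since
now $Q_a=Q_b$, Eq.~(\ref{static}) follows.

For the area we use a trial operator that follows the nuclear motion.
The map $\Omega$ is self-adjoint. With
$\Lambda^2=\gamma^2+\kappa_+M_4/M_2$ and
$\Delta(t)=e^{-iX_bt}\Delta e^{iX_at}$, let
\begin{align}
Y&=\frac{\gamma\delta}2(\Omega^2+\Lambda^2)^{-1}\Delta\nonumber\\
&=\frac{\gamma\delta}{4\Lambda}\int_{-\infty}^{\infty}
e^{i\xi t-\Lambda|t|}\Delta(t)\,dt .
\end{align}
At all times $\|\Delta(t)\|^2=M_2$. By the Cauchy--Schwarz inequality,
$\|\Delta^\dagger\Delta(t)\|^2$ and $\|\Delta(t)\Delta^\dagger\|^2$ are
at most $M_4$. Plancherel's theorem applied to Eq.~(\ref{B}) then gives
\begin{equation}
\int B\,d\xi\le\frac{2\kappa_+M_4}{\gamma M_2}\int\|Y\|^2d\xi .
\end{equation}
The last three terms of Eq.~(\ref{trial}) consequently subtract at most
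$(2/\gamma)\int\langle Y^\dagger(\Omega^2+\Lambda^2)Y\rangle d\xi$,
which is half the integral of the first. Hence
\begin{equation}
\int(J-J_0)\,d\xi\ge p\delta\int\langle\Delta^\dagger Y\rangle d\xi
=\frac{\pi p\gamma\delta^2M_2}{2\Lambda},
\end{equation}
which is the lower bound in Eq.~(\ref{area}).

The upper bound uses positivity. The stationary $f$ results from feeding
a positive source into a positivity-preserving evolution, so $f\ge0$.
Exchanging $L$ and $R$ gives $1-f\ge0$. Thus
$g_c=\sum_dW_{cd}f_{dd}/W_c$ lies between 0 and 1. A commutator is
traceless on each block, so Eq.~(\ref{flux}) and stationarity give
\begin{equation}
J-J_0=\delta\,p\langle({\cal V}f)_{aa}\rangle
=\delta\,pW_a\langle g_a-f_{aa}\rangle .
\end{equation}
On the resonant pair put $K=V-\frac i2{\rm diag}(W_a,W_b)$ and
$U=e^{-iKt}$. The stationary equation there is solved by
$f=\int_0^\infty U\,{\rm diag}(W_ag_a,W_bg_b)\,U^\dagger dt$. Dropping
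the positive contribution of $g_b$, we find
$\langle g_a-f_{aa}\rangle\le\langle g_a\Pi\rangle\le\langle\Pi\rangle$,
where
\begin{equation}
\Pi=1-W_a\!\int_0^\infty\!U_{aa}^\dagger U_{aa}\,dt
=W_b\!\int_0^\infty\!U_{ba}^\dagger U_{ba}\,dt\ge0 .
\end{equation}
Let $X_a|j\rangle=x_j|j\rangle$. Expanding the squared norm of
$(U_{aa}-e^{-ix_jt-W_at/2})|j\rangle$ and integrating over $t$ shows
that $\Pi_{jj}\le{\rm Re}\,Z_j$, with
\begin{equation}
Z_j(\xi)=2-2W_a\langle a,j|\,[W_a/2+i(K-x_j)]^{-1}|a,j\rangle .
\end{equation}
For ${\rm Im}\,\xi\ge0$ the operator in square brackets has a positive
definite Hermitian part, so the rational function $Z_j$ has no poles
there. Eliminating the $b$ block gives
$Z_j=i(\Delta^\dagger\Delta)_{jj}/(2W_a\xi)+O(\xi^{-2})$. Closing the
contour in the upper half-plane yields
$\int{\rm Re}\,Z_j\,d\xi=\pi(\Delta^\dagger\Delta)_{jj}/(2W_a)$.
Averaging over $j$ and the classical field completes the proof of
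Eq.~(\ref{area}).

We turn to the selection rule. The Hamiltonian ${\cal H}_0$ conserves
$S_z$ modulo 4. Within each class it is tridiagonal with nonzero
off-diagonal elements, so its spectrum there is simple and
$\Delta_0\ne0$. For $n\equiv0$ the lower bound in Eq.~(\ref{height})
therefore tends to $\kappa_-/\kappa_+$. For the other crossings, since
$S_\pm$ changes the class by $\pm1$, degenerate perturbation theory
gives
\begin{align}
X_c&={\cal H}_{\rm nuc}-\mu_ch_z+O(\sigma^2),\nonumber\\
\Delta&=\begin{cases}-s\,h_\mp+O(\sigma^2),&n\equiv\pm1,\\
O(\sigma^2),&n\equiv2,\end{cases}
\label{first}
\end{align}
where $h_\pm=h_x\pm ih_y$. For odd $n$, $M_2$ is of exact order
$\sigma^2$ and the denominator in Eq.~(\ref{height}) is $O(\sigma^4)$.
This proves the first line of Eq.~(\ref{rule}).

For $n\equiv2$, the first-order part $V_1$ of $V$ does not connect $a$
with $b$. Let $\epsilon$ be the distance between the spectra of its two
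blocks. If $\epsilon>0$, choose a piecewise linear function $\chi$ equal
to 1 on the first spectrum and 0 on the second, with slope at most
$1/\epsilon$ in magnitude. On the pair, $u=u_b+\delta\chi(V_1)$. We may
therefore use $v=\delta[\chi(V)-\chi(V_1)]$ in Eq.~(\ref{upper}), with
$v=0$ on the other levels. Between an eigenvector of $V$ and one of
$V_1$, the matrix element of $v$ is at most $\delta/\epsilon$ times that
of $V-V_1$ in modulus. Also $(v,{\cal W}v)\le2\gamma(v,v)$. For each
value of the classical field we conclude that
\begin{equation}
\Phi\le\min(1,\beta^2\sigma^4/\epsilon^2),
\end{equation}
with $\beta$ independent of $\sigma$ and $\gamma$. If $z$ is the
classical part of $h_z/\sigma$, then
$\epsilon=\sigma\min_j|\mu z-\omega_j|$ for finitely many $\omega_j$
independent of $z$. Each contributes at most $4\beta\sigma/|\mu|$ to
$\int\Phi\,dz$. The density of $z$ is bounded, and the second line of
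Eq.~(\ref{rule}) follows. Its constant depends on the number of
hyperfine frequencies.

Odd lines survive because the internal field sets both the coupling and
the detuning, and its strength cancels between them. Indeed, at first
order and fixed $\xi/\sigma$ one has ${\cal V}\propto\sigma$. After the
substitution $\phi=\psi/\sigma$, Eq.~(\ref{var}) depends on $\sigma$
only through $-(\psi,{\cal W}\psi)/\sigma^2$. The height thus rises
monotonically with $\sigma/\gamma$ to a plateau, whatever the nuclei do.

To obtain Eq.~(\ref{F}), insert Eq.~(\ref{first}) into
Eq.~(\ref{static}) and use dominated convergence; for an isotropic field
$x=|h_z|/|{\bf h}|$ is uniform on $[0,1]$. To obtain Eq.~(\ref{nuclei}),
put $q_i=I_i(I_i+1)\ge3/4$. The single-spin traces
$\langle I_z^2\rangle=q/3$ and $\langle I_z^4\rangle=q(3q-1)/15$ give
\begin{align}
\langle(h_+h_-)^2\rangle&=4\langle h_z^2h_\pm h_\mp\rangle\nonumber\\
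&=8\sigma^4-\tfrac4{45}\sum_i\alpha_i^4q_i(4q_i-3)\le8\sigma^4 .
\end{align}
Hence $M_4\le8|s|^4\sigma^4$, while $M_2=2|s|^2\sigma^2$. At $\xi=0$ the
triangle inequality gives
$\|\Omega\Delta\|\le\sqrt2\,|s|(|\mu_a|+|\mu_b|)\sigma^2$. Substitution
in Eq.~(\ref{height}) proves Eq.~(\ref{nuclei}).

All the trial operators $\phi$ used above are confined to one pair of
levels. The lower bounds on the height therefore remain bounds on the
total rate when further resonant pairs are included in $V$, as they must
be when lines overlap.

It remains to evaluate $s$, which we do to lowest order in $C$. Let
$\lambda_j^2=S(S+1)-j(j+1)$. At the crossing, the unperturbed energy of
level $j$ relative to level $m$ is
\begin{align}
d_j={}&(j-m)(m'-j)\nonumber\\
&\times\big[D+A(j^2+m^2+m'^2+jm+jm'+mm')\big].
\end{align}
For $n=4k\pm1$, the state $a$ reaches $m+4l$ in $l$ applications of
$CS_+^4$, and $b$ reaches $m'-4(k-l)$ in $k-l$ applications of $CS_-^4$.
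The operator $S_\pm$ joins these two components, so that
\begin{equation}
s\simeq(-C)^k\prod_{j=m}^{m'-1}\lambda_j\sum_{l=0}^k
\frac{\theta_l}{\prod_{i=1}^ld_{m+4i}\prod_{i=1}^{k-l}d_{m'-4i}} .
\label{s}
\end{equation}
For $n=4k+1$, $\theta_l=1$ and all terms in the sum are positive, so
$s\ne0$ for small $C$. For $n=4k-1$ the field takes one step backward,
and $\theta_l=\lambda_{m+4l-1}^2$.

Values for Mn$_{12}$ are given in Table~\ref{tab}. The odd lines come in
adjacent pairs of nearly equal $|s|$. This is consistent with the two
merged peaks reported at $N=3$ \cite{zhong}. In a weak isotropic
classical field the $n=5$ lines reach more than 40\% of their ceiling.
With quantum nuclei alone and $\gamma\ll\sigma$, Eq.~(\ref{nuclei})
gives $\Phi(0)>0.2\,\kappa_-/\kappa_+$ for the same lines.

For comparison, the lowest-order splittings at $N=2$ for $m=-3,-4,-5$
are about $0.51$~K, $(3.7\,{\rm K}^{-1})(h_x^2+h_y^2)$ and $12$~mK. Take
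$\kappa_-=1$, negligible $\gamma$, and a Gaussian field of 10~mT rms per
component. Equation~(\ref{static}) then gives the estimates
$\Phi(0)\approx0.99$, $0.02$ and $0.13$. The middle line is the skipped
one. Its neighbors lie 0.043~T apart, and the corresponding lines
$m=-4,-6$ at $N=4$ lie 0.087~T apart. The measured separations were
about 0.05 and 0.10~T \cite{zhong}.

Several ingredients of this work are due to others. Garanin and
Chudnovsky \cite{GC}, Leuenberger and Loss \cite{LL}, and Pohjola and
Schoeller \cite{pohjola} established the phonon-limited saturation of a
line in a static field. Garanin \cite{garanin} developed the general
density-matrix treatment. Luis, Bartolom\'e and Fern\'andez \cite{luis}
found numerically that fourth-order anisotropy and dipolar fields
jointly produce the observed resonances, and parity effects have been
attributed to the same anisotropy \cite{parity}. Quantum nuclear spins
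have been treated for the ground doublet \cite{PS} and for a uniform
hyperfine coupling \cite{GCS}. The linear and quadratic couplings in
Eq.~(\ref{first}) are the usual forms of a degeneracy on a fourfold axis
\cite{fourfold}. Mixing that depends only on field direction is familiar
from Kramers doublets. Equation~(\ref{var}) adapts a variational method
for convective transport and nonreversible Markov chains
\cite{variational}. What is new, to our knowledge, is the set of bounds
(\ref{height}), (\ref{area}) and (\ref{nuclei}) for a quantum
environment, together with the rule (\ref{rule}) and the
field-independent heights (\ref{F}).

We have not fitted the curves of Ref.~\cite{zhong}. Mn$_{12}$-acetate is
now known to contain solvent isomers with rhombic anisotropy and tilted
axes \cite{isomers}, and a fit would require their distribution as well
as the phonon rates. Results (1) and (2) apply to every isomer. Result
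(3) applies to the tetragonal ones. Its proof suppresses a line only
when $n\not\equiv0,\pm1$ modulo the order of the axis, which is
impossible for a twofold or threefold axis. The cleanest test would use
a tetragonal compound such as Mn$_{12}$-tBuAc \cite{tbuac}.

To conclude, a strong odd step does not imply a strong transverse field.
Once the random internal field is large compared with the phonon width,
the relative height of an odd line is insensitive to its strength, and
measures instead the matrix element $s$ generated by the transverse
anisotropy. That same anisotropy selects every second line of the even
steps.

\begin{table}
\caption{Matrix element $|s|$ from Eq.~(\ref{s}), and the lower bound
$F(|s|/n)$ on the relative height in a weak isotropic classical field
($\mu=n$ to this order). We use $D=0.548$~K, $A=1.173\times10^{-3}$~K
and $|C|=2.2\times10^{-5}$~K \cite{mirebeau}. For $\eta<1$,
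$F=\frac{\eta^2}{1-\eta^2}
\big[\frac{\arccos\eta}{\eta\sqrt{1-\eta^2}}-1\big]$.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
 &\multicolumn{3}{c|}{$N=1$}&\multicolumn{3}{c|}{$N=3$}\\ \hline\hline
$n$&$m,m'$&$|s|$&$F$&$m,m'$&$|s|$&$F$\\ \hline
3&$-2,1$&2.4&0.60&$-3,0$&2.2&0.58\\ \hline
5&$-3,2$&2.4&0.46&$-4,1$&2.2&0.44\\ \hline
7&$-4,3$&0.021&0.0046&$-5,2$&0.018&0.0041\\ \hline
9&$-5,4$&0.025&0.0043&$-6,3$&0.021&0.0037\\ \hline
\end{tabular}
\end{table}

\end{document}
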